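\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\ex}{\mathbf e}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal nonconcentration of return and hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau$ be the first return time of simple random walk to a vertex of degree $d$ in an infinite connected graph. We prove that for every $t$, the probability $\P(\tau\ge t)$ is at least $1/d$ times its value on the half-line. This answers a question of Gurel-Gurevich and Nachmias. We also find the sharp form of their nonconcentration theorem: for fixed $d$ and even $t\to\infty$,
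\[
\sup_G\P(\tau=t\mid\tau\ge t)=\frac{\log(2\pi d^2t)-2\log\log t-2+o(1)}{t},
\]
and for odd $t$ the right-hand side is halved.

We then extend both estimates to hitting and commute times, with the optimal orders of magnitude. Finally, we show that on a bounded-degree graph a hitting time equals $t$ with probability $O(\sqrt{\log t}/t)$. This proves the bounded-degree case of a conjecture of Norris, Peres and Zhai, whose unrestricted form was recently disproved by Chiclana.
\end{abstract}

\noindent\textit{AMS subject classification:} 05C81.\\
\textit{Keywords:} Random walks, return times, hitting times, surprise probabilities.

\section{Introduction}

\subsection{Return times}
Let $X_t$ be simple random walk on a connected, locally finite, simple graph $G=(V,E)$. Write $d_v$ for the degree of $v$ and $\P_v$ for the law of the walk started at $v$, and put $\tau_v=\min\{t\ge1:X_t=v\}$. Gurel-Gurevich and Nachmias~\cite{GN} proved that when $G$ is infinite,
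\[
\P_v(\tau_v\ge t)\ge\frac1{4d_v\sqrt t}
\qquad\text{and}\qquad
\P_v(\tau_v=t\mid\tau_v\ge t)\le\frac{50\log(d_vt)}t .
\]
They showed that neither order of magnitude can be improved, and asked whether the half-line $\N=\{0,1,\dots\}$ exactly minimizes $\P_v(\tau_v\ge t)$ when $d_v=1$. We solve the first extremal problem exactly, and the second up to an additive error $o(1/t)$. Put $a_k=4^{-k}\binom{2k}k$.

\begin{theorem}\label{tail}
For every infinite connected graph, every vertex $v$ and every $t\ge1$,
\[
\P_v(\tau_v\ge t)\ \ge\ \frac1{d_v}\,\P^{\N}_0(\tau_0\ge t)=\frac{a_{\lfloor(t-1)/2\rfloor}}{d_v}.
\]
\end{theorem}

\begin{theorem}\label{hazard}
Let $\Gamma_d(t)$ be the supremum of $\P_v(\tau_v=t\mid\tau_v\ge t)$ over all infinite connected graphs and all vertices $v$ of degree $d$.
\begin{enumerate}
\item[(i)] For all $d,t\ge1$ we have $\Gamma_d(t)\le t^{-1}\log(2d^2t)$.
\item[(ii)] Let $\kappa_t=2$ for even $t$ and $\kappa_t=1$ for odd $t$. For fixed $d$, as $t\to\infty$,
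\[
\Gamma_d(t)=\frac{\kappa_t}{2t}\Bigl(\log(2\pi d^2t)-2\log\log t-2+o(1)\Bigr).
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{tail} is an equality for all $t\ge3$ on the half-line with $d_v-1$ leaves attached to $v=0$. The graphs used for the lower bound in Theorem~\ref{hazard} depend on $t$ and have large degrees. Neither feature is needed to attain the leading constant.

\begin{theorem}\label{tree}
There is an infinite recurrent tree of maximum degree $3$ with a vertex $v$ such that
\[
\limsup_{t\to\infty}\frac t{\log t}\,\P_v(\tau_v=t\mid\tau_v\ge t)=1.
\]
\end{theorem}

We use two ideas from~\cite{GN}: the voltage of a unit current gives a martingale with increments at most $1$, and the first return probabilities are the moments of a positive measure. Our examples also follow their scheme of attaching finite traps to a ray. The gain in Theorem~\ref{tail} comes from replacing a second moment estimate for the martingale by an exact comparison with the walk on $\Z$.

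\subsection{Hitting and commute times}
Three more questions are raised in~\cite[Section~1.3]{GN}. Are there similar estimates for the hitting time of a vertex that does not separate the starting point from infinity? On a bounded-degree graph, can $\P_x(\tau_y=t\mid\tau_y\ge t)$ stay bounded away from $0$ as $y$ moves away from $x$? Do the estimates extend to commute times? The next two theorems answer these questions.

\begin{theorem}\label{hitting}
Let $x\ne y$ be vertices of a connected graph, and suppose that the component of $x$ in $G\setminus\{y\}$ has $N$ edges, where $1\le N\le\infty$. Let $t\ge2$.
\begin{enumerate}
\item[(i)] For a universal constant $C$,
\[
\P_x(\tau_y=t\mid\tau_y\ge t)\le Cd_y\Bigl(\frac{\log t}t+\frac1N\Bigr).
\]
\item[(ii)] If $N=\infty$, then for some $c(d_y)>0$ depending only on $d_y$,
\[
\P_x(\tau_y>t)\ge c(d_y)\,t^{-d_y/2}(\log t)^{(d_y-1)/2}.
\]
\end{enumerate}
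\end{theorem}

We show in Section~\ref{sechitsharp} that both terms in (i) are needed, with their linear dependence on $d_y$, and that both exponents in (ii) are optimal for every $d_y$. If $x$ and $y$ are at distance $\ell\ge3$, then $\tau_y\ge\ell$ and $N\ge\ell-1$. So (i) gives the bound $Cd_y\ell^{-1}\log\ell$ uniformly in $t$, and the answer to the second question is no.

\begin{theorem}\label{commute}
Let $x\ne y$ be vertices of an infinite connected graph and let $d=\min\{d_x,d_y\}$. Let $T$ be the time of the first visit to $x$ after $\tau_y$. For all $t\ge2$,
\[
\P_x(T\ge t)\ge\frac{a_{\lfloor(t-1)/2\rfloor}}d
\qquad\text{and}\qquad
\P_x(T=t\mid T\ge t)\le\frac{24\log(dt)}t .
\]
\end{theorem}

When $x$ is a leaf and $y$ is its neighbor, $T$ is the return time to $x$, so the orders in $t$ are again optimal. The conditional estimates in these two theorems rely on a matrix inequality of Sa\u{g}lam~\cite{Sa}, which takes the place of the positive spectral measure.

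\subsection{Surprise probabilities}
The unconditional probability $\P_x(\tau_y=t)$ was studied by Norris, Peres and Zhai~\cite{NPZ}. On graphs with $n$ vertices they bounded it by $4e\log n/t$, found bounded-degree trees on which it is at least $c\sqrt{\log n}/t$, and conjectured that $C\sqrt{\log n}/t$ is always an upper bound. Chiclana~\cite{Ch} proved the corresponding variance estimate for bounded degrees, and disproved the conjecture using graphs of large degree. He left its bounded-degree case open. We settle that case, and show that in general the conjecture can fail only before time $\log n$.

\begin{theorem}\label{surprise}
There is a universal constant $C$ such that for all vertices $x\ne y$ of a connected graph, finite or infinite, and all $t\ge2$,
\[
\P_x(\tau_y=t)\le C\Delta^{9/t}\,\frac{\sqrt{\log(\Delta t)}}t,
\qquad\text{where }\Delta=\max\{1,d_y/d_x\}.
\]
\end{theorem}

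\begin{corollary}\label{npz}
For distinct vertices $x,y$ of a connected graph with $n$ vertices,
\[
\P_x(\tau_y=t)\le C\sqrt{\log n}/t
\]
whenever $t\ge\log\Delta$, with $C$ universal. In particular, this holds for $t\ge\log n$ on every graph, and for all $t\ge1$ on regular graphs. It holds for all $t\ge1$ on every graph if $C$ may depend on the maximum degree.
\end{corollary}

Summing over $y$ shows that on every graph with $n$ vertices, the walk visits a new vertex at time $t$ with probability at most $Cn\sqrt{\log n}/t$. No restriction on $t$ is needed here, since the bound is trivial for $t<\log n$.

The trees of~\cite[Claim~2.2]{NPZ} have $\log t\approx\log n$, so the square root in Theorem~\ref{surprise} is optimal. The threshold $\log n$ also has the right order. Indeed, for $L\ge B\ge2$, the graphs $G_{L,B}$ of~\cite{Ch} have $\log n\approx L\log B$ and a hitting time with mean of order $L$ and variance $O(L/B)$. By Chebyshev's inequality, the conjectured bound is exceeded by a factor $c\sqrt{B/\log B}$ at some time $t\approx\log n/\log B$.

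\subsection{Extensions and questions}
The proof of Theorem~\ref{tail} uses only that some vertex is at distance greater than $t$ from $v$, so it also applies to finite graphs in that range. We have not determined $\Gamma_d(t)$ exactly at each finite $t$, nor its expansion when $d$ grows with $t$. We also do not know the best constants in Theorems~\ref{hitting}--\ref{surprise}.

\subsection{Notation}
The letters $c,C$ denote positive constants that may vary between occurrences, and $f\approx g$ means $cg\le f\le Cg$. Logarithms are natural. We use the standard estimates $a_k\ge1/(2\sqrt k)$ for $k\ge1$ and $a_k\sim(\pi k)^{-1/2}$. Edges have unit conductance unless we say otherwise; see~\cite{LP} for electrical networks.

\section{Proof of Theorems \ref{tail} and \ref{hazard}}

This section proves everything in the two theorems except the lower bound on $\Gamma_d(t)$, which is in Section~\ref{secsharp}.

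Let $v\ne z$ be vertices of a finite connected graph, and let $f$ be the voltage of the unit current from $z$ to $v$, with $f(v)=0$. Then $f$ is harmonic off $\{v,z\}$, and
\begin{equation}\label{voltage}
0\le f\le f(z)=\Reff(z\lra v),\qquad\sum_{w\sim v}f(w)=1,\qquad|f(w)-f(w')|\le1\ \text{ for }w\sim w'.
\end{equation}
The last inequality says that no edge carries more than the total current; see the proof of~\cite[Lemma~2.1]{GN}. We also use Hoeffding's chord argument~\cite{Ho}. If $\Psi$ is concave on $[-1,\infty)$, $r\ge0$, and $Y\in[-1,1]$ has mean zero, then
\begin{equation}\label{chord}
\E\Psi(r+Y)\ge\E\Bigl[\frac{1-Y}2\Psi(r-1)+\frac{1+Y}2\Psi(r+1)\Bigr]=\frac{\Psi(r-1)+\Psi(r+1)}2.
\end{equation}

Let $S_t$ be simple random walk on $\Z$ started at $0$. For real $r$ define
\[
U_0(r)=\max\{-1,\min\{r,1\}\},\qquad U_t(r)=\E\,U_0(r+S_t).
\]
For integers $j\ge1$ we have $U_t(j)=\P(-j<S_t\le j)$. By the reflection principle,
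\begin{equation}\label{reflection}
U_t(j)=\P_j^{\N}(\tau_0>t),\qquad\text{and in particular}\qquad U_t(1)=a_{\lceil t/2\rceil}.
\end{equation}

\begin{lemma}\label{martingale}
The function $U_t$ is concave on $[-1,\infty)$, and $U_t(r)=rU_t(1)$ for $0\le r\le1$. If $(M_s)_{0\le s\le t}$ is a nonnegative martingale with $M_0=r$ and $|M_{s+1}-M_s|\le1$, then
\[
\P(M_t>0)\ge U_t(r).
\]
\end{lemma}

For integer $r$, the extremality of simple random walk is contained in work of Dzindzalieta~\cite{Dz}. We need fractional starting points, and a bound that is linear in them.

\begin{proof}
The function $U_t$ is odd. For each integer $k$ it is linear on $[k,k+1]$, with slope $\P(S_t\in\{k,k+1\})$. These slopes agree for $k=-1$ and $k=0$. They are nonincreasing for $k\ge0$, because $\P(S_t=k)\ge\P(S_t=k+2)$. This proves the first two assertions.

Since $U_{s+1}(r)=\frac12(U_s(r-1)+U_s(r+1))$, inequality \eqref{chord} shows that $U_{t-s}(M_s)$ is a submartingale. Hence $U_t(r)\le\E\,U_0(M_t)\le\P(M_t>0)$.
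\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
We may assume $t\ge2$. Choose $z$ at distance $t+1$ from $v$, and let $f$ be the voltage \eqref{voltage} in the ball of radius $t+1$ around $v$. A walk started at a neighbor $w$ of $v$ cannot reach the boundary of this ball in $t-2$ steps. Thus Lemma~\ref{martingale} applies to $f(X_{s\wedge\tau_v})$, $0\le s\le t-2$. As $0\le f(w)\le1$, it gives
\[
\P_w(\tau_v>t-2)\ge f(w)\,U_{t-2}(1).
\]
Averaging over $w\sim v$ and using $\sum_{w\sim v}f(w)=1$, we get $\P_v(\tau_v\ge t)\ge U_{t-2}(1)/d_v$. Now apply \eqref{reflection}.
\end{proof}

\begin{lemma}[{\cite[Lemma~2.2]{GN}}]\label{spectral}
For each vertex $v$ of an infinite connected graph there is a finite positive measure $\mu$ on $[-1,1]$ with $\P_v(\tau_v=t)=\int x^{t-2}\,d\mu$ for all $t\ge2$.
\end{lemma}

In particular,
\begin{equation}\label{monotone}
\P_v(\tau_v=j)\le\P_v(\tau_v=i)\qquad\text{whenever $i$ is even and $2\le i\le j$.}
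\end{equation}
In the rest of this section and in Section~\ref{secsingle} we write, for large $t$,
\begin{equation}\label{Du}
D=d\sqrt{\pi t/2},\qquad u=\log D-\log\log D.
\end{equation}
For fixed $d$ we have $2(u-1)=\log(2\pi d^2t)-2\log\log t-2+o(1)$. So Theorem~\ref{hazard}(ii) says that $t\,\Gamma_d(t)=\kappa_t(u-1)+o(1)$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{hazard}]
Write $\tau=\tau_v$ and $h_t=\P_v(\tau=t\mid\tau\ge t)$, and note that $h_1=0$. Summing Lemma~\ref{spectral} over even times gives $\int(1-x^2)^{-1}d\mu\le1$. Therefore the measure $\nu=(1-x)^{-1}\mu+\P_v(\tau=\infty)\delta_1$ is finite and satisfies $\P_v(\tau\ge t)=\int x^{t-2}d\nu$ for $t\ge2$. Define
\[
\sigma(\alpha)=\int|x|^{2\alpha}\,d\nu,\qquad\alpha\ge0.
\]
This function is log-convex by H\"older's inequality, and $\sigma(0)=1$. By Theorem~\ref{tail},
\begin{equation}\label{sigmalower}
\sigma(k)=\P_v(\tau\ge2k+2)\ge a_k/d\qquad\text{for integers }k\ge0.
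\end{equation}

For $k\ge1$ put $\gamma_k=\log(\sigma(k-1)/\sigma(k))$. Clearly $h_{2k}\le1-e^{-\gamma_k}$. By \eqref{monotone},
\[
\sigma(k-1)\ge(1+h_{2k+1})\P_v(\tau\ge2k+1),\qquad\text{while}\qquad\sigma(k)=(1-h_{2k+1})\P_v(\tau\ge2k+1).
\]
Since $\log\frac{1+h}{1-h}\ge2h$, we conclude that
\begin{equation}\label{parity}
h_{2k}\le\gamma_k,\qquad h_{2k+1}\le\gamma_k/2.
\end{equation}
The sequence $\gamma_k$ is nonincreasing, so $k\gamma_k\le-\log\sigma(k)\le\frac12\log(4d^2k)$. Together with \eqref{parity}, this proves (i).

For (ii), let $k=\lfloor t/2\rfloor$ and $n=k-1$. The extra precision comes from applying \eqref{sigmalower} at a time slightly later than $t$. Fix $\beta>0$ and set
\[
w=u-1+\beta,\qquad\delta=\lceil n/\sqrt w\,\rceil/n,\qquad\eta=we^{-\delta w/2}.
\]
Both $\delta$ and $\eta$ tend to $0$ as $t\to\infty$. We claim that for large $t$,
\begin{equation}\label{pointwise}
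(y-w+we^{-\delta y})e^{-y}\le e^{\eta-w-1}\qquad\text{for all }y\ge0.
\end{equation}
The expression in parentheses is convex in $y$, vanishes at $0$, and equals $\eta-w/2<0$ at $w/2$. This proves \eqref{pointwise} on $[0,w/2]$. For $y\ge w/2$ the left side is at most $(y-w+\eta)e^{-y}$, whose maximum is $e^{\eta-w-1}$.

Substitute $y=-2n\log|x|$ in \eqref{pointwise} and integrate with respect to $\nu$ over $x\neq0$. By \eqref{sigmalower}, we have $\sigma((1+\delta)n)\ge(1-o(1))/D$. Hence
\[
-n\sigma'(n)-w\sigma(n)\le e^{\eta-w-1}-w\,\sigma((1+\delta)n)\le\bigl(e^{-\beta}-1+o(1)\bigr)\frac{\log D}D,
\]
with an error term that does not depend on the graph. The right side is negative for large $t$. Log-convexity then gives $\gamma_k\le-\sigma'(n)/\sigma(n)\le w/n$. Since $\beta$ is arbitrary, \eqref{parity} yields $t\,\Gamma_d(t)\le\kappa_t(u-1)+o(1)$.
\end{proof}

\section{Sharpness}\label{secsharp}

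Our examples consist of a finite graph and a ray. The following lemma controls the time spent in the ray.

\begin{lemma}\label{ray}
Let $Z=\xi_1+\dots+\xi_J$, where the $\xi_i$ are independent copies of the return time to $0$ on $\N$, and $J\ge0$ is independent of them. Then $\P(Z\ge s)\le Cs^{-1/2}\,\E J$ for $s\ge1$. If $J$ has a fixed geometric distribution, then as $s\to\infty$,
\[
\P(Z\ge s)\le(1+o(1))\sqrt{2/(\pi s)}\;\E J.
\]
\end{lemma}

\begin{proof}
The first bound follows from $s\,\P(Z\ge s)\le\E[Z\wedge s]\le\E J\cdot\E[\xi_1\wedge s]$. For the second, note that given $J=j\geq1$, the variable $Z-j$ is distributed as the hitting time of $0$ from $j$. By concavity, $U_n(j)\le jU_n(1)$. Hence for large integers $s$, \eqref{reflection} gives
\[
\P(Z\ge s)\le\P(J>\sqrt s)+U_{s-1-\lfloor\sqrt s\rfloor}(1)\,\E J.\qedhere
\]
\end{proof}

\subsection{A single time}\label{secsingle}
Fix $d$, let $t$ be large, and recall \eqref{Du}. We define a finite graph $F$ whose vertex set is a disjoint union $A\cup B$ with $|A|=d$.
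\begin{itemize}
\item For even $t$, let $m=\lceil t/(2u)\rceil$, and let $F$ be the complete bipartite graph with sides $A$ and $B$, where $|B|=m$.
\item For odd $t$, let $m=\lceil\sqrt{dt/u}\,\rceil$, and let $F$ be the complete graph on $m$ vertices.
\end{itemize}
Add two vertices $v$ and $b$, each joined to all of $A$. Then attach a copy $R$ of $\N$ by identifying its origin with $b$. Note that $d_v=d$ and $u/m\to0$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{hazard}(ii)]
Write $\tau=\tau_v$ and $p_j=\P_v(\tau=j)$. We first show that
\begin{equation}\label{trap}
\P_v(\tau>t)\ge(1-o(1))e^{-u}=(1-o(1))\frac{\log D}D.
\end{equation}
For even $t$, the walk visits $A$ only at odd times, and each visit is followed by a step to $v$ with probability $1/(m+2)$. So $\P_v(\tau>t)\ge(1-\frac1{m+2})^{t/2}$, which gives \eqref{trap}.

For odd $t$, let $\psi$ equal $1$ on $B$, $1-1/m$ on $A\cup R$, and $0$ at $v$. The average of $\psi$ over the neighbors of a vertex is $1-\frac d{m(m-1)}$ on $B$, $\frac m{m+1}(1-\frac d{m^2})$ on $A$, and $1-\frac1m$ on $R$. In each case it is at least $(1-\frac d{m(m-1)})\psi$. So $\P_v(\tau>t)\ge(1-\frac1m)(1-\frac d{m(m-1)})^t$, which again gives \eqref{trap}.

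Next we show that, with $s=t-3$,
\begin{equation}\label{inray}
\P_v(\tau>s,\ X_s\in R)\le(1+o(1))/D.
\end{equation}
Let $g(n)=\P_b(X_0,\dots,X_n\in R)$, which does not depend on $t$. The number of excursions from $b$ into the ray before a step to $A$ is geometric with mean $1/d$. By Lemma~\ref{ray}, $g(n)\le(1+o(1))d^{-1}\sqrt{2/(\pi n)}$ as $n\to\infty$. From $A$, steps to $v$ and to $b$ are equally likely. Decomposing at the last entrance to $R$, we therefore get
\[
\P_v(\tau>s,\ X_s\in R)=\sum_{j\le s}p_j\,g(s-j).
\]
Fix $\varepsilon\in(0,1)$. The terms with $j\le\varepsilon t$ contribute at most $(1+o(1))(1-\varepsilon)^{-1/2}/D$.

To treat the other terms, observe that $\tau/t\to0$ in probability. Indeed, the expected time spent in $F$ before $\tau$ is $\sum_{w\in F}d_w/d=O(t/u)$. The expected number of entrances to $R$ is $\sum_jp_j\le1$, and each stay in $R$ has a finite length whose law does not depend on $t$. By \eqref{monotone}, it follows that
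\[
p_j\le\frac Cj\,\P_v(\tau\ge j/2)=o(1/t)\qquad\text{uniformly in }j>\varepsilon t.
\]
Since $\sum_{n\le t}g(n)=O(\sqrt t)$, these terms contribute $o(1/D)$. Letting $\varepsilon\to0$ proves \eqref{inray}.

By \eqref{trap} and \eqref{inray}, we have $\P_v(X_s\in F\mid\tau>s)\ge1-(1+o(1))/\log D$. Suppose that $\tau>s$ and $X_s\in F$; when $t$ is even, parity forces $X_s\in A$. For either parity of $t$, the next three steps go to $B$, $A$ and $v$, in this order, with probability $(1-O(1/m))\kappa_tu/t$. Hence
\[
t\,\P_v(\tau=t\mid\tau\ge t)\ge\frac{t\,p_t}{\P_v(\tau>s)}\ge\kappa_tu\bigl(1-O(1/m)\bigr)\Bigl(1-\frac{1+o(1)}{\log D}\Bigr)=\kappa_t(u-1)+o(1).\qedhere
\]
\end{proof}

\subsection{Infinitely many times}

\begin{proof}[Proof of Theorem~\ref{tree}]
Let $G$ consist of $\N$ with finitely many finite trees attached at vertices of $\{1,\dots,\ell-1\}$. Form $G'$ by joining $\ell$, by one edge, to the root of a complete binary tree with $M$ vertices. Fix $\delta\in(0,1/2)$. We claim that if $M$ is large, then in $G'$ there is a time $t\ge M$ with
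\begin{equation}\label{onestep}
\P_0(\tau_0=t\mid\tau_0\ge t)\ge(1-2\delta)\frac{\log t}t.
\end{equation}
In the proof of this claim, constants may depend on $G$, $\ell$ and $\delta$, but not on $M$.

Write $\tau_0=\tau'+\Theta$, where $\Theta$ counts the steps along new edges. Then $\tau'$ has the law of the return time in $G$. The time it spends outside the ray beyond $\ell$ has finite mean, so $\P_0(\tau'>s)\le Cs^{-1/2}$ by Lemma~\ref{ray}.

The walk reaches $\ell$ before $\tau_0$ with probability $1/\ell$. On this event, its steps along new edges form a simple random walk on those edges, killed with probability $1/(\ell+1)$ at each visit to $\ell$. Let $e^{-\lambda}$ and $\psi>0$ be the Perron eigenvalue and eigenfunction of this killed walk. By symmetry, $\psi$ takes a single value $\psi_j$ at distance $j$ from $\ell$. Put $m_\ell=1+1/\ell$, and $m_w=d_w$ for the new vertices. Summing the eigenvalue equation over all levels, and then over the levels beyond $j$, gives
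\[
\frac{\psi_0}\ell=(1-e^{-\lambda})\sum_wm_w\psi(w),\qquad
2^j(\psi_{j+1}-\psi_j)=(1-e^{-\lambda})\sum_{\operatorname{dist}(w,\ell)>j}m_w\psi(w).
\]
Thus $0\le\psi_{j+1}-\psi_j\le2^{-j}\psi_0$, and so $\psi_0\le\psi\le3\psi_0$. It follows that $\lambda\approx1/M$ and $\P_0(\Theta>s)\approx e^{-\lambda s}$ for all $s\ge0$.

Let $T=(2\lambda)^{-1}\log M$. Then
\begin{align*}
\P_0(\tau_0>(1-\delta)T)&\ge cM^{-(1-\delta)/2},\\
\P_0(\tau_0>T)&\le\P_0(\Theta>T-M)+\P_0(\tau'>M)\le CM^{-1/2}.
\end{align*}
The ratio of the second probability to the first is the product of $1-\P_0(\tau_0=t\mid\tau_0\ge t)$ over the $\delta T/2+O(1)$ even integers $t\in((1-\delta)T,T]$. As the ratio is at most $CM^{-\delta/2}$, one of these $t$ satisfies
\[
\P_0(\tau_0=t\mid\tau_0\ge t)\ge(1-o(1))\frac{\log M}T.
\]
Since $T\approx M\log M$, this proves \eqref{onestep}.

Start from $\N$ and apply the claim repeatedly, with $\delta\to0$ and $M\to\infty$. At each stage take $\ell$ larger than all previous attachment points and all previously chosen times, so that the earlier instances of \eqref{onestep} remain true. The limit is a recurrent tree of maximum degree $3$ for which the upper limit in the theorem is at least $1$. By Theorem~\ref{hazard}(i), it equals $1$.
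\end{proof}

\section{Hitting and commute times}

Suppose that $G$ is finite and fix $y$. Let $Q$ be the transition matrix restricted to $V\setminus\{y\}$. It is a self-adjoint contraction for the inner product $\langle f,g\rangle=\sum_{w\ne y}d_wf(w)\overline{g(w)}$. With $\ex(w)=\P_w(\tau_y=1)$, we have
\begin{equation}\label{killed}
\P_x(\tau_y=t)=Q^{t-1}\ex(x),\qquad\|\ex\|^2=\sum_{w\sim y}\frac1{d_w}\le d_y.
\end{equation}

\subsection{From tails to nonconcentration}
Sa\u{g}lam~\cite[Theorem~1.3]{Sa} proved the following. If $S$ is a symmetric matrix with nonnegative entries, $f,g$ are nonnegative unit vectors, and $k\ge n$ are positive integers of the same parity, then
\begin{equation}\label{saglam}
(g^{\mathsf T}S^kf)^n\ge(g^{\mathsf T}S^nf)^k.
\end{equation}

\begin{lemma}\label{stretch}
Let $x\ne y$ be vertices of a connected graph, and put $\alpha_t=\sqrt{d_x/d_y}\,\P_x(\tau_y=t)$. Then $\alpha_t\le1$ for $t\ge1$, and
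\[
\alpha_{t+2j}\ge\alpha_t^{1+2j/(t-1)}\qquad\text{for }t\ge2,\ j\ge0.
\]
Consequently, if $t\ge2$ and $\P_x(\tau_y\ge t)>0$, then
\begin{equation}\label{tailtohazard}
\P_x(\tau_y=t\mid\tau_y\ge t)\le\frac2{t-1}\log\frac{t\sqrt{d_y}}{\P_x(\tau_y\ge t)}.
\end{equation}
\end{lemma}

\begin{proof}
Each inequality involves only a finite ball, so assume that $G$ is finite. By \eqref{killed},
\[
\alpha_t=\frac{\|\ex\|}{\sqrt{d_y}}\Bigl\langle Q^{t-1}\frac{\ex}{\|\ex\|},\frac{\mathbf 1_x}{\sqrt{d_x}}\Bigr\rangle,
\]
and both factors lie in $[0,1]$. In the orthonormal basis $\{\mathbf 1_w/\sqrt{d_w}\}$, the matrix of $Q$ is symmetric and nonnegative. Applying \eqref{saglam} to the second factor gives the lower bound on $\alpha_{t+2j}$.

Let $h$ be the left side of \eqref{tailtohazard}. We may assume $h\ge1/t$, so that $\alpha_t\ge\P_x(\tau_y\ge t)/(t\sqrt{d_y})$. Summing over $j$ gives $1/h\ge\sum_{j\ge0}\alpha_t^{2j/(t-1)}$. Therefore
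\[
h\le1-\alpha_t^{2/(t-1)}\le\frac2{t-1}\log\frac1{\alpha_t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{commute}]
The law of $T$ is symmetric in $x$ and $y$, and $T\ge\tau_x$. So the first inequality follows from Theorem~\ref{tail}.

For the second we may assume $t\ge4$. Let $\alpha_s$ be as in Lemma~\ref{stretch}, and define $\beta_s$ by interchanging $x$ and $y$. Then
\[
p:=\P_x(T=t)=\sum_{s+s'=t}\alpha_s\beta_{s'}.
\]
Given $j\ge0$, add $2j$ to the larger entry of each pair $(s,s')$, choosing the first entry in case of a tie. This map is injective. The larger entry is at least $t/2$, so Lemma~\ref{stretch} and Jensen's inequality give
\[
\P_x(T=t+2j)\ge\sum_{s+s'=t}(\alpha_s\beta_{s'})^{1+8j/t}\ge p\,(p/t)^{8j/t}.
\]
Let $h=\P_x(T=t\mid T\ge t)$. We may assume $h\ge1/t$, and then $p\ge1/(dt\sqrt{2t})\ge1/(dt^2)$ by the first inequality. Summing over $j$ yields
\[
h\le1-(p/t)^{8/t}\le\frac8t\log\frac tp\le\frac{24\log(dt)}t.\qedhere
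\]
\end{proof}

\subsection{Proof of Theorem \ref{hitting}}
To bound the tail of $\tau_y$ from below, we find a vertex $z$ from which the walk is likely to avoid $y$ for a long time, and estimate the probability of reaching $z$.

\begin{lemma}\label{sine}
If $G$ is finite and $\Reff(z\lra y)\ge m$ for an integer $m\ge2$, then $\P_z(\tau_y>t)\ge e^{-2t/m^2}$.
\end{lemma}

\begin{proof}
Let $f$ be the voltage \eqref{voltage} with $v=y$, and let $\vartheta=\pi/(2m)$. Let $\Psi$ interpolate linearly between the values $\Psi(k)=\sin k\vartheta$ at the integers $-1\le k\le m$, and let $\Psi=1$ on $[m,\infty)$. Then $\Psi$ is concave on $[-1,\infty)$. The inequality
\[
\tfrac12\bigl(\Psi(r-1)+\Psi(r+1)\bigr)\ge\Psi(r)\cos\vartheta
\]
holds at integers $r\ge0$, and hence for all $r\ge0$. By \eqref{chord}, the function $\psi=\Psi\circ f$ satisfies $\E_w\psi(X_1)\ge\psi(w)\cos\vartheta$ for $w\ne y,z$. The same holds at $z$, because all its neighbors have $f\ge m-1$. Since $0\le\psi\le1$, $\psi(y)=0$ and $\psi(z)=1$, we get $\P_z(\tau_y>t)\ge\cos^t\vartheta\ge e^{-2t/m^2}$.
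\end{proof}

In the next lemma, $G$ consists of a finite connected graph $H$ and a vertex $y$ joined to a set $A$ of $d$ vertices of $H$. We write $\rho$ for effective resistance \emph{in $H$}. It is a metric bounded above by the graph distance in $H$.

\begin{lemma}\label{forest}
Let $x,z\in H$ satisfy $\rho(x,z)\le r$, where $r\ge1$. The walk from $x$ visits $z$ before $y$, counting time $0$, with probability at least $\frac12(4dr)^{-d}$. This improves to $\frac12(4dr)^{-(d-1)}$ if some $a\in A$ satisfies $a=z$ or $\rho(a,z)\ge4r$.
\end{lemma}

\begin{proof}
Let $A'=A$ for the first assertion and $A'=A\setminus\{a\}$ for the second. For $b\in A$, give the edge $by$ conductance $c_b=\theta$ if $b\in A'$, and $c_b=1$ otherwise. Let $\phi_\theta(w)$ be the probability that the network walk from $w$ visits $z$ before $y$.

Let $g$ be the inverse of the combinatorial Laplacian of $H$ grounded at $z$, extended by zero at $z$. It satisfies $0\le g(w,b)\le g(w,w)=\rho(w,z)$. The harmonicity of $\phi_\theta$ off $\{y,z\}$ gives
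\[
1-\phi_\theta(w)=\sum_{b\in A}g(w,b)\,c_b\,\phi_\theta(b),\qquad w\in H.
\]
Take $\theta=1/(4dr)$ and $w=x$. The terms with $b\in A'$ sum to at most $1/4$. The term of $a$, if present, vanishes when $a=z$. When $\rho(a,z)\ge4r$, the same identity at $w=a$ gives $\phi_\theta(a)\le1/(4r)$, so this term is at most $1/4$. In all cases $\phi_\theta(x)\ge1/2$.

By Kirchhoff's formula, $\phi_\theta(x)=W_x(\theta)/W(\theta)$. Here $W$ is the total weight of the two-component spanning forests that separate $z$ from $y$, and $W_x$ is the weight of those in which $x$ lies with $z$. (This also follows from Wilson's algorithm with $y$ and $z$ identified; see~\cite[Chapter~4]{LP}.) Both are polynomials in $\theta$ with nonnegative coefficients and degree at most $|A'|$. Thus $W_x(1)\ge W_x(\theta)$ and $W(1)\le\theta^{-|A'|}W(\theta)$, which gives $\phi_1(x)\ge\frac12\theta^{|A'|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hitting}]
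Let $H$ be the component of $x$ in $G\setminus\{y\}$, and delete the other components. Let $A$ be the set of remaining neighbors of $y$. It suffices to prove the bounds with $d=|A|\le d_y$ in place of $d_y$.

If $H$ is infinite, Theorem~\ref{tail} applied at $y$ gives a vertex $a_*\in A$ with
\begin{equation}\label{goodneighbor}
\P_{a_*}(\tau_y>t)\ge\frac c{d\sqrt t}.
\end{equation}
We then replace $H$ by a large ball of $H$ around $x$. This leaves unchanged the first $t$ steps of the walks started in $A\cup\{x\}$, and the ball can have arbitrarily many edges. So in both parts we may work with a finite $H$, retaining \eqref{goodneighbor} for part (ii).

(i) We may assume $d\le t$, since otherwise the bound is trivial. We claim that some $z\in H$ satisfies
\[
\rho(x,z)\le2dt\qquad\text{and}\qquad\P_z(\tau_y>t)\ge\tfrac12e^{-dt/(2N)}.
\]
Suppose first that $H$ has at least $2dt$ vertices. Then at least $2dt$ of them are within distance $2dt$ of $x$ in $H$. By reversibility, $\sum_{z\in H}d_z\P_z(\tau_y=s)=d\,\P_y(\tau_y>s)\le d$ for each $s\ge1$. Hence $\sum_{z\in H}\P_z(\tau_y\le t)\le dt$, and one of these vertices has $\P_z(\tau_y\le t)\le1/2$.

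Otherwise all of $H$ is within distance $2dt$ of $x$. Testing with a constant function shows that the top eigenvalue $\lambda$ of $Q$ is at least $2N/(2N+d)\ge e^{-d/(2N)}$. At a vertex $z$ maximizing the Perron eigenfunction, $\P_z(\tau_y>t)\ge\lambda^t$. This proves the claim.

Lemma~\ref{forest} and the strong Markov property now give
\[
\P_x(\tau_y>t)\ge\tfrac14(8d^2t)^{-d}e^{-dt/(2N)}.
\]
Inserting this in \eqref{tailtohazard} and using $d\le t$ proves (i).

(ii) Set
\[
m=\bigl\lceil2\sqrt{t/\log t}\,\bigr\rceil,\qquad\ell=dm+1,\qquad r=2(d+1)\ell.
\]
We must show that $\P_x(\tau_y>t)\ge c(d)\,r^{-(d-1)}t^{-1/2}$. If $\rho(x,a)\le5r$ for all $a\in A$, this follows from \eqref{goodneighbor} and the second assertion of Lemma~\ref{forest}, with $z=a_*$ and with $5r$ in place of $r$.

Suppose instead that $\rho(x,a)>5r$ for some $a\in A$. One of the $d+1$ intervals $(2j\ell,2(j+1)\ell)$, $0\le j\le d$, contains none of the numbers $\rho(x,b)$, $b\in A$. Along a path in $H$ from $x$ to $a$, the function $\rho(x,\cdot)$ changes by at most $1$ per step. So at some vertex $z$ it is within $1$ of the midpoint of that interval. This vertex satisfies
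\[
\rho(x,z)\le r,\qquad\rho(a,z)\ge4r,\qquad\rho(b,z)\ge dm\quad\text{for all }b\in A.
\]
By a union bound on escape probabilities, the effective conductance in $H$ between $z$ and $A$ is at most $\sum_{b\in A}1/\rho(b,z)\le1/m$. Every path from $z$ to $y$ meets $A$, so $\Reff(z\lra y)\ge m$. Lemma~\ref{sine} gives $\P_z(\tau_y>t)\ge t^{-1/2}$, and the second assertion of Lemma~\ref{forest} finishes the proof.
\end{proof}

\subsection{Sharpness of Theorem \ref{hitting}}\label{sechitsharp}
On the complete graph with $d+1\ge3$ vertices, $\P_x(\tau_y=t\mid\tau_y\ge t)=1/d\approx d_y/N$ for all $t$. So the second term in (i) is needed. For $d_y=1$, the first term in (i) is attained by Theorem~\ref{hazard}, starting from the neighbor of $v$, and (ii) is attained on $\N$. The remaining degrees are covered by the next lemma.

\begin{lemma}
For each $d\ge2$ and all sufficiently large $t$, there is a graph with vertices $x,y$ such that $d_y=d$, $N=\infty$, and
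\[
\P_x(\tau_y>t)\le C(d)\,t^{-d/2}(\log t)^{(d-1)/2}.
\]
Moreover, $\P_x(\tau_y=s\mid\tau_y\ge s)\ge cd\log s/s$ for some $s\in(t/40,t]$, where $c>0$ is universal.
\end{lemma}

\begin{proof}
Let $L=\lfloor\sqrt{t/(d\log t)}\rfloor$ and $b=(d-1)L$. Take $\N$, join a new vertex $y$ to $0,L,\dots,b$, and let $x=0$. Write $\tau_y=\Theta+Z$, where $Z$ is the total length of the excursions to the right of $b$.

The variable $\Theta$ is the hitting time of $y$ in the finite graph on $\{0,\dots,b\}\cup\{y\}$. Consider the function equal to $0$ at $y$ and to $j(L-j)+2L+1$ at $kL+j$, for $0\le j<L$. Before $y$ is hit, it decreases in expectation by at least $1$ per step. So for large $L$, the mean of $\Theta$ is at most $L^2/e$ from every starting point. By the Markov property,
\[
\P_0(\Theta>t/2)\le e^{-\lfloor t/(2L^2)\rfloor}\le e\,t^{-d/2}.
\]

From $kL<b$, the walk reaches $(k+1)L$ before $y$ with probability at most $1/L$. At $b$, steps to $y$ and to $b+1$ are equally likely. So the expected number of excursions to the right of $b$ is at most $L^{-(d-1)}$, and Lemma~\ref{ray} gives $\P_0(Z>t/2)\le CL^{-(d-1)}t^{-1/2}$. This proves the first assertion.

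On the other hand, the walk may step to $1$ and then stay in $\{1,\dots,L-1\}$. The eigenfunction $\sin(\pi j/L)$ of this interval shows that, for large $t$,
\[
\P_0(\tau_y>t/40)\ge\tfrac12\sin(\pi/L)\cos^{t/40}(\pi/L)\ge L^{-1}e^{-t/(8L^2)}=t^{-1/2-d/8+o(1)}.
\]
As $d\ge2$, it follows that $\P_0(\tau_y>t\mid\tau_y>t/40)\le t^{-d/8+o(1)}$. The left side is the product of $1-\P_0(\tau_y=s\mid\tau_y\ge s)$ over $s\in(t/40,t]$, and the second assertion follows.
\end{proof}

\section{Surprise probabilities}

We prove Theorem~\ref{surprise} by bounding the generating function of $\tau_y$ on a contour that runs mostly inside the unit disc. The bound comes from the numerical range of the walk on $\ell^q$, with $q$ of order $\log(\Delta t)$.

Reducing this numerical range to an inequality for two complex numbers is the method of Liskevich and Perelmuter~\cite{LiP}; see also~\cite{HKV}. Their angle of analyticity for symmetric Markov semigroups on $L^q$ has order $q^{-1/2}$, and this is the source of the square root in the theorem. In discrete time we need to control the numerical range near the whole unit circle, and the next lemma does this.

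For $q\ge2$ define
\[
\Phi(\lambda)=|\lambda|^2+\frac1q\log\bigl(1+\sqrt q\,|\Im\lambda|\bigr),\qquad K=\{\lambda\in\C:\Phi(\lambda)\le1\}.
\]

\begin{lemma}\label{twopoint}
The set $K$ is convex and contains $[-1,1]$. For all $a,b\in\C$, not both zero, it contains
\[
\Lambda(a,b)=\frac{b\,\bar a|a|^{q-2}+a\,\bar b|b|^{q-2}}{|a|^q+|b|^q}.
\]
\end{lemma}

\begin{proof}
The function $s^2+q^{-1}\log(1+\sqrt q\,s)$ is increasing on $[0,\infty)$ and has second derivative at least $1$. So $\Phi$ is convex. Clearly $[-1,1]\subset K$.

If $ab=0$, then $\Lambda=0$. Otherwise, by symmetry and homogeneity, we may take $a=1$ and $b=e^{-2s/q+i\vartheta}$ with $s\ge0$. With $\beta=1-2/q$, this gives $\Lambda=\cosh(\beta s+i\vartheta)/\cosh s$. Put
\[
\sigma=\frac{|\sin\vartheta|}{\cosh s},\qquad\xi=\frac{\log\cosh s}q.
\]
Convexity of $\log\cosh$ gives $\cosh\beta s\le(\cosh s)^\beta$. Hence
\[
|\Lambda|^2=\frac{\cosh^2\beta s}{\cosh^2s}-\sigma^2\le e^{-4\xi}-\sigma^2,\qquad|\Im\Lambda|\le\sigma\sinh s.
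\]
By the Cauchy--Schwarz inequality, $1+\sqrt q\,\sigma\sinh s\le\sqrt{1+q\sigma^2}\,\cosh s$. Therefore
\[
\Phi(\Lambda)\le e^{-4\xi}-\sigma^2+\tfrac12\sigma^2+\xi\le e^{-4\xi}+\xi,
\]
which is at most $1$ for $0\le\xi\le1/2$. If $\xi>1/2$, then $|\Lambda|\le e^{-1}$, and $\Phi(\Lambda)\le|\Lambda|^2+|\Lambda|<1$.
\end{proof}

Let $G$ be finite and recall \eqref{killed}. For $\lambda\notin[-1,1]$, define $\phi_\lambda=(\lambda-Q)^{-1}\ex$ on $V\setminus\{y\}$, and set $\phi_\lambda(y)=1$. For $x\neq y$, the function $\lambda\mapsto\phi_\lambda(x)$ is analytic off $[-1,1]$, and
\begin{equation}\label{laurent}
\phi_\lambda(x)=\sum_{s\ge1}\P_x(\tau_y=s)\lambda^{-s}\qquad\text{for }|\lambda|>1.
\end{equation}

\begin{lemma}\label{resolvent}
If $\operatorname{dist}(\lambda,K)\ge\varepsilon>0$, then $d_x|\phi_\lambda(x)|^q\le d_y\,\varepsilon^{-1}(|\lambda|+\varepsilon^{-1})$.
\end{lemma}

\begin{proof}
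Write $\phi=\phi_\lambda$. For $w\ne y$ we have $\sum_{w'\sim w}\phi(w')=\lambda d_w\phi(w)$. Therefore
\[
\sum_{w\in V}\overline{\phi(w)}|\phi(w)|^{q-2}\Bigl(\sum_{w'\sim w}\phi(w')-\lambda d_w\phi(w)\Bigr)=\sum_{w'\sim y}\phi(w')-\lambda d_y.
\]
Grouping the terms by edges, we can write the left side as $(\Lambda-\lambda)\sum_wd_w|\phi(w)|^q$, where $\Lambda$ is a convex combination of the numbers $\Lambda(\phi(w),\phi(w'))$. By Lemma~\ref{twopoint}, $|\Lambda-\lambda|\ge\varepsilon$.

The right side equals $\langle(\lambda-Q)^{-1}\ex,\ex\rangle-\lambda d_y$. Since $Q$ is self-adjoint with spectrum in $[-1,1]\subset K$, and $\|\ex\|^2\le d_y$, its modulus is at most $d_y(\varepsilon^{-1}+|\lambda|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surprise}]
Passing to a large ball, we may assume that $G$ is finite. Increasing $C$, we may assume that $t\ge17$. Take
\[
q=\min\Bigl\{\log(12t^2\Delta),\ \frac{t-1}8\Bigr\}\ge2,
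\]
and consider the contour
\[
\lambda(\vartheta)=\exp\Bigl(i\vartheta+\frac1t-\frac{\omega(\vartheta)}4\Bigr),\qquad\omega(\vartheta)=\frac1q\log\bigl(1+\sqrt q\,|\sin\vartheta|\bigr),\qquad0\le\vartheta\le2\pi.
\]
The function $\omega$ is $1$-Lipschitz with values in $[0,1]$. So $1/2\le|\lambda(\vartheta)|\le2$ and $|\lambda'(\vartheta)|\le3$.

On the contour, $|\lambda|^2\ge1+2/t-\omega/2$. Since $|\Im\lambda|\ge\frac12|\sin\vartheta|$, concavity of the logarithm shows that the second term of $\Phi(\lambda)$ is at least $\omega/2$. Thus $\Phi(\lambda)\ge1+2/t$. As $\Phi$ is $5$-Lipschitz on the disc of radius $2$, the contour stays at distance at least $1/(3t)$ from $K$. Lemma~\ref{resolvent} now gives
\[
|\phi_\lambda(x)|\le(12t^2\Delta)^{1/q}=\max\bigl\{e,(12t^2\Delta)^{8/(t-1)}\bigr\}\le C\Delta^{9/t}.
\]

The contour winds once around $[-1,1]$. Put $k=(t-1)/(4q)\ge2$. By \eqref{laurent} and Cauchy's theorem,
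\[
\P_x(\tau_y=t)=\frac1{2\pi i}\oint\lambda^{t-1}\phi_\lambda(x)\,d\lambda\le C\Delta^{9/t}\int_0^{\pi/2}(1+\sqrt q\sin\vartheta)^{-k}\,d\vartheta.
\]
Since $\sin\vartheta\ge2\vartheta/\pi$, the last integral is at most $\pi/(2\sqrt q(k-1))\le C\sqrt q/t$. Finally, $q\le C\log(\Delta t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{npz}]
The case $t=1$ is trivial. If $2\le t\le n^4$ and $t\ge\log\Delta$, then $\Delta^{9/t}\le e^9$ and $\Delta t\le n^5$, so Theorem~\ref{surprise} gives the bound. If $t>n^4$, we use the fact that all expected hitting times are at most $n^3$. It gives
\[
\P_x(\tau_y\ge t)\le2^{-\lfloor(t-1)/(2n^3)\rfloor}\le Ce^{-ct^{1/4}}\le C/t.
\]
For the last assertion, the remaining times $t<\log\Delta$ are covered by the trivial bound $\P_x(\tau_y=t)\le1\le t^{-1}\log\Delta$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ch} R.~Chiclana (2026). Nonconcentration of hitting times for random walks on graphs. arXiv:2605.17513.

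\bibitem{Dz} D.~Dzindzalieta (2013). Random walks maximizing the probability to visit an interval. arXiv:1305.6735.

\bibitem{GN} O.~Gurel-Gurevich and A.~Nachmias (2013). Nonconcentration of return times. \textit{Ann. Probab.} \textbf{41} 848--870.

\bibitem{HKV} M.~Haase, P.~C.~Kunstmann and H.~Vogt (2016). On the numerical range of generators of symmetric $L_\infty$-contractive semigroups. arXiv:1603.08862.

\bibitem{Ho} W.~Hoeffding (1963). Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

\bibitem{LiP} V.~A.~Liskevich and M.~A.~Perelmuter (1995). Analyticity of submarkovian semigroups. \textit{Proc. Amer. Math. Soc.} \textbf{123} 1097--1104.

\bibitem{LP} R.~Lyons and Y.~Peres (2016). \textit{Probability on Trees and Networks}. Cambridge Univ. Press, New York.

\bibitem{NPZ} J.~Norris, Y.~Peres and A.~Zhai (2017). Surprise probabilities in Markov chains. \textit{Combin. Probab. Comput.} \textbf{26} 603--627. arXiv:1408.0822.

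\bibitem{Sa} M.~Sa\u{g}lam (2018). Near log-convexity of measured heat in (discrete) time and consequences. In \textit{Proc. 59th IEEE Symposium on Foundations of Computer Science}. arXiv:1808.06717.

\end{thebibliography}

\end{document}
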